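\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{bbm}
\usepackage[tiny]{titlesec}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbbm{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{s\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\homt}{\mathsf{hom}}
\newcommand{\idx}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fib}{\mathsf{fib}}
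\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\isequiv}{\mathsf{isequiv}}
\newcommand{\isspace}{\mathsf{isspace}}
\newcommand{\iscat}{\mathsf{iscat}}
\newcommand{\arrtofun}{\mathsf{arrtofun}}
\newcommand{\idtoiso}{\mathsf{idtoiso}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}

\title{Limits and colimits in the synthetic $\infty$-category of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We define the $\infty$-category of spaces inside simplicial Homotopy Type Theory, with no modal extension of the theory. From one axiom on the interval we prove that it is a directed univalent Rezk type. We then determine which diagrams in it, indexed by arbitrary types, have a limit or a colimit, and compute both as dependent products. In the simplicial objects of any $\infty$-topos the axiom holds and our type classifies left fibrations.
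\end{abstract}

\section{Introduction}

Every analytic definition of $\infty$-category, such as quasi-categories \cite{lurie} or complete Segal spaces \cite{rezk}, involves an infinite amount of coherence data. Riehl and Shulman \cite{RS} showed that this data can be left to the foundations. Their \emph{simplicial Homotopy Type Theory}, or sHoTT, adds a directed interval $\I$ to Homotopy Type Theory and singles out the $\infty$-categories as the \emph{Rezk types}. Its theorems hold in bisimplicial sets, and more generally in the simplicial objects of any $\infty$-topos \cite{shulman,weinberger}.

Limits and colimits were brought into this setting by Bardomiano Mart\'inez \cite{bardomiano}, who proved that a limit of spaces is a dependent product. His theorem is conditional in two ways. Since no type of spaces had been constructed in sHoTT, it assumes a Rezk type $B$ with a \emph{univalent covariant family} $E:B\to\U$. It then says that $f:D\to B$ has a limit if $\prod_{d}E(fd)$ is equivalent to a fiber of $E$, and conversely when some fiber is inhabited. As $B$ is only postulated, the theory gives no means of checking this condition. Colimits of spaces are not computed there.

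The missing type has since been supplied from outside sHoTT. Cavallo, Riehl and Sattler \cite{CRS} construct it in the models and verify directed univalence there. Gratzer, Weinberger and Buchholtz \cite{GWB1}, building on \cite{LOPS,WL}, construct it in \emph{triangulated type theory}. That theory has modal operators on contexts, a right adjoint to exponentiation by the interval, and a number of further axioms. Its intended model is cubical spaces, because the right adjoint does not exist in simplicial spaces. In modal type theory the same authors develop limits and colimits indexed by global categories \cite{GWB2} and construct the $\infty$-category of $\infty$-categories \cite{GWB3}. The reason given for the modalities is that a space must be covariant in its entire context, a property which is described in \cite[Section 1]{GWB1} as inexpressible in simplicial type theory.

We show that it is expressible. Call a type $X$ a \emph{space} if for every $i:\I$ the canonical map
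\[
(i=1)*X\longrightarrow\big((i=0)\to X\big)
\]
is an equivalence, where $*$ is the join. In the simplicial models this holds precisely when $X$ is a left fibration over its context.

\subsection{Limits and colimits of spaces}

Let $\Sp$ be the type of spaces in a universe $\U$. Under a single axiom on the interval (Axiom~\ref{ax:density}), Theorem~\ref{thm:dua} shows that $\Sp$ is a Rezk type and that $\homt_\Sp(A,B)\simeq(A\to B)$. This constructs the object that \cite{bardomiano} assumes.

Our main result is Theorem~\ref{thm:main}. For any $D:\U$ and $f:D\to\Sp$, it says that $f$ has a limit if and only if $(i=1)*-$ commutes with the product $\prod_d f(d)$ for every $i$, and then this product is the limit. It also says that $f$ has a colimit if and only if
\[
\prod_{Y:\Sp}\Big(\big(\textstyle\sum_d f(d)\to Y\big)\to Y\Big)
\]
is equivalent to an element of $\Sp$, and then this is the colimit. These criteria come from Theorems~\ref{thm:limit} and~\ref{thm:colimit}, which apply to every univalent covariant family without the Segal, Rezk and inhabitation hypotheses of \cite{bardomiano}.

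Some criterion is unavoidable: by Proposition~\ref{prop:nogo}, a Segal type with limits indexed by all types has contractible hom types. With a second axiom we verify the criteria for finite complexes, and in the case of colimits for countable ones (Proposition~\ref{prop:admissible}). In the simplicial objects of any $\infty$-topos both axioms hold, $\Sp$ is the base of the universal left fibration (Theorem~\ref{thm:semantics}), and the criteria hold for every closed index type (Proposition~\ref{prop:closed}). The same method gives a formula of sHoTT whose interpretation in bisimplicial sets is the $\infty$-category of $\infty$-categories (Theorem~\ref{thm:cat}). This last result is only semantic; we do not develop the properties of that type internally.

Our map is not new. With the interval reversed and summed over $i$, it is the comparison between the Sierpi\'nski cone and the partial map classifier studied by Pugh and Sterling \cite{PS}, who credit Barton with the description by joins, and by Bakke, Sterling, Williams and Ye \cite{BSWY}. They observe that it is invertible for global types in the simplicial model and not for all types, and they study the types \emph{orthogonal} to these maps. We use instead the types at which the map \emph{is} invertible. Barton and Commelin \cite{barton} have announced directed univalence for a universe of overt discrete types from axioms for condensed sets, a result close in spirit to Theorem~\ref{thm:dua}.

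\subsection{Outline}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:general} treats limits and colimits in an arbitrary univalent covariant family. In Section~\ref{sec:spaces} we construct $\Sp$, and in Section~\ref{sec:computation} we compute its limits and colimits. All of this takes place in the type theory. Section~\ref{sec:semantics} checks the definitions and the axioms against the semantics.

\section{Covariant families and closed modalities}\label{sec:prelim}

\subsection{The interval}

We work in Homotopy Type Theory \cite{hott} with univalent universes and pushouts. Propositional computation rules for pushouts suffice. The interval is a set $\I:\U$ with a total order, a least element $0$ and a greatest element $1\neq 0$. Thus shapes are types, and extension types are replaced by fibers of restriction maps. This is the presentation of sHoTT used in \cite{GWB1,PS}; see \cite[Section 2.4]{BW} for the comparison with \cite{RS}.

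The order has binary meets $\wedge$ and joins $\vee$, and $\Delta^n$ is the set of sequences $t_1\geq\dots\geq t_n$ in $\I$. Since these types are sets, we leave transport along their equations implicit. The type $\homt_A(x,y)$ is the fiber of $A^{\I}\to A\times A$ over $(x,y)$. A type $A$ is \textbf{Segal} if $A^{\Delta^2}\to A^{\Lambda^2_1}$ is an equivalence, and \textbf{Rezk} if moreover $\idtoiso:(x=y)\to(x\cong y)$ is an equivalence for all $x,y$. It is \textbf{discrete} if the constant map $A\to A^{\I}$ is an equivalence.

\subsection{Covariant families}

\begin{definition}
A family $C:A\to\U$ over any type is \textbf{covariant} if for every $\gamma:\I\to A$ the evaluation map $\prod_{t:\I}C(\gamma t)\to C(\gamma 0)$ is an equivalence. Its inverse followed by evaluation at $1$ is the \textbf{transport} $\gamma_*:C(\gamma0)\to C(\gamma1)$. Exchanging $0$ and $1$ defines \textbf{contravariant} families.
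\end{definition}

\begin{observation}\label{obs:sections}
Every $s:\prod_tC(\gamma t)$ satisfies $\gamma_*s(0)=s(1)$. In particular, transport along a constant arrow is the identity. Covariance is preserved by substitution, by fiberwise equivalences and by dependent products over a fixed type, where transport is pointwise. Taking $\gamma$ constant shows that each $C(a)$ is discrete.
\end{observation}

\begin{proposition}[{\cite[8.13, 8.16, 8.17 and 9.1]{RS}}]\label{prop:RS}
Let $A$ be a type.
\begin{enumerate}
\item $A$ is Segal if and only if $\homt_A(a,-)$ is covariant for every $a:A$. Dually, if $A$ is Segal then each $\homt_A(-,a)$ is contravariant.
\item If $A$ is Segal, transport in a covariant family preserves composition.
\item Every fiberwise map between covariant families commutes with transport.
\item If $A$ is Segal and $C$ is covariant, evaluation at $\idx_a$ is an equivalence $\big(\prod_{x:A}\homt_A(a,x)\to C(x)\big)\simeq C(a)$.
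\end{enumerate}
\end{proposition}

A \textbf{limit} of a function $f:D\to B$ into a Segal type is a terminal cone, and a \textbf{colimit} is an initial cocone. We only use them through the following form of their universal property.

\begin{proposition}[{\cite[Proposition 3.7]{bardomiano}, \cite[Proposition 9.10]{RS}}]\label{prop:up}
A cone $\alpha:\prod_d\homt_B(b,fd)$ is a limit if and only if composition with $\alpha$ is an equivalence $\homt_B(x,b)\to\prod_d\homt_B(x,fd)$ for every $x:B$. The dual statement holds for colimits.
\end{proposition}

\begin{definition}
A covariant family $E:B\to\U$ is \textbf{univalent} if for all $a,b:B$ transport is an equivalence
\[
\arrtofun:\homt_B(a,b)\to\big(E(a)\to E(b)\big).
\]
\end{definition}

This notion is due to Cavallo, Riehl and Sattler. Unlike \cite[Definition 5.1]{bardomiano}, we assume nothing about $B$.

\subsection{Closed modalities}

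For a proposition $P$, the join $P*X$ is the pushout of $P\leftarrow P\times X\to X$. Call $Y$ \textbf{$P$-closed} if $P\to\iscontr(Y)$. Call $X$ \textbf{$P$-negligible} if $P*X$ is contractible, and call a map $P$-negligible if its fibers are. The operation $P*-$ is a left exact modality in the sense of \cite{RSS}. It is an ordinary construction on types and requires no change to the theory.

\begin{proposition}[{\cite[Example 1.8 and Section 3.1]{RSS}}]\label{prop:modality}
Let $P$ be a proposition.
\begin{enumerate}
\item The map $X\to P*X$ is a reflection into the $P$-closed types.
\item A map $g$ is $P$-negligible if and only if $P*g$ is an equivalence, that is, if and only if precomposition with $g$ is an equivalence on functions into every $P$-closed type. In particular $P$-negligible maps satisfy two out of three.
\item The identity types of a $P$-negligible type are $P$-negligible.
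\end{enumerate}
\end{proposition}

If $P$ implies $Q$, then $Q$-closed types are $P$-closed, so $P$-negligible maps are $Q$-negligible by (2). For $i:\I$ we write $i$-closed and $i$-negligible when $P$ is $(i=1)$.

\section{Limits and colimits in univalent families}\label{sec:general}

We first note that the categorical structure on the base of a univalent family is automatic.

\begin{lemma}\label{lem:segal}
If $E:B\to\U$ is a univalent covariant family, then $B$ is Segal. It is Rezk if and only if $E$ is an embedding.
\end{lemma}
\begin{proof}
For $a:B$, the family $\homt_B(a,-)$ is fiberwise equivalent to $\lambda x.\,(E(a)\to E(x))$, which is covariant by Observation~\ref{obs:sections}. So $B$ is Segal by Proposition~\ref{prop:RS}(1). The equivalences $\arrtofun$ preserve identities and composition, and therefore restrict to equivalences $(a\cong b)\simeq(E(a)\simeq E(b))$. By path induction, the composite of this equivalence with $\idtoiso$ is transport in $E$ along identifications. By univalence, the latter is an equivalence for all $a,b$ exactly when $E$ is an embedding.
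\end{proof}

Fix a univalent covariant family $E:B\to\U$ and a function $f:D\to B$, and put
\[
R:\equiv\prod_{d:D}E(fd),\qquad T:\equiv\sum_{d:D}E(fd).
\]
Through $\arrtofun$, a cone with apex $b$ is a function $c:E(b)\to R$ and a cocone is a function $j:T\to E(b)$. By Proposition~\ref{prop:up}, they are a limit and a colimit, respectively, exactly when
\begin{align}
c\circ-&:(E(x)\to E(b))\to(E(x)\to R),\label{eq:lim}\\
-\circ j&:(E(b)\to E(x))\to(T\to E(x))\label{eq:colim}
\end{align}
are equivalences for all $x:B$.

\begin{theorem}\label{thm:limit}
A cone $c:E(b)\to R$ is a limit if and only if
\[
\Big(\sum_{x:B}E(x)\Big)\to\isequiv(c).
\]
\end{theorem}
\begin{proof}
Suppose that $c$ is a limit and let $u:E(x)$. Constant functions and evaluation at $u$ exhibit $c$ as a retract of the equivalence \eqref{eq:lim}, so $c$ is an equivalence. Conversely, the fiber of \eqref{eq:lim} over $g$ is $\prod_{u:E(x)}\fib_c(gu)$. The hypothesis applied to $(x,u)$ makes each factor contractible.
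\end{proof}

This contains Propositions 5.7 and 5.10 of \cite{bardomiano}. The antecedent cannot be removed: for $B\equiv\one$ with fiber $\zero$, the empty diagram has a limit, but the empty product is not a fiber.

For colimits, the dependent product to consider is
\[
K:\equiv\prod_{b:B}\big((T\to E(b))\to E(b)\big).
\]
This is an impredicative encoding as in \cite{AFS}, and the proof below adapts the classical argument that a limit of the identity functor is initial. No naturality conditions have to be added to $K$, since every element of $K$ is natural.

\begin{theorem}\label{thm:colimit}
An element $b_0:B$ is the apex of a colimit of $f$ if and only if there is an equivalence $K\simeq E(b_0)$.
\end{theorem}
\begin{proof}
If $b_0$ is the apex of a colimit, then \eqref{eq:colim} and Proposition~\ref{prop:RS}(4) give
\[
K\simeq\Big(\prod_{b:B}\homt_B(b_0,b)\to E(b)\Big)\simeq E(b_0).
\]
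Conversely, let $e:K\simeq E(b_0)$. Each $k:K$ is a fiberwise map between covariant families, and each function $h:E(a)\to E(b)$ is transport along an arrow. Hence Proposition~\ref{prop:RS}(3) gives
\begin{equation}\label{eq:nat}
h(k(a,g))=k(b,h\circ g)\qquad\text{for all }g:T\to E(a).
\end{equation}
Define $\iota:T\to K$ by $\iota(x)(b,g):\equiv g(x)$, and $\ev_g:K\to E(b)$ by $\ev_g(k):\equiv k(b,g)$. Then $\ev_g\circ\iota=g$. Put $\theta(k):\equiv e^{-1}(k(b_0,e\circ\iota))$. For any $h:K\to E(b)$, equation \eqref{eq:nat} applied to $h\circ e^{-1}$ yields
\[
h(\theta(k))=k(b,h\circ\iota)=\ev_{h\circ\iota}(k).
\]
With $h\equiv\ev_g$ this reads $\theta(k)(b,g)=k(b,g)$, so $\theta(k)=k$. The same equation now says that $h=\ev_{h\circ\iota}$ for every $h$. Thus $g\mapsto\ev_g$ is inverse to $-\circ\iota:(K\to E(b))\to(T\to E(b))$, and $e\circ\iota$ is a colimit.
\end{proof}

One might hope for a family in which these conditions always hold. The next result rules this out.

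\begin{proposition}\label{prop:nogo}
Let $B$ be a Segal type. Suppose that for all $y:B$ and $t:\I$ the constant function $(t=1)\to B$ at $y$ has a limit. Then all hom types of $B$ are contractible. The same follows if all constant functions $(t=0)\to B$ have colimits.
\end{proposition}
\begin{proof}
Fix $x,y:B$ and let $\ell(t)$ be the limit. Then $\homt_B(x,\ell(t))\simeq\homt_B(x,y)^{(t=1)}$, and the left side is covariant in $t$. So evaluation at $0$,
\[
\prod_{t:\I}\homt_B(x,y)^{(t=1)}\longrightarrow\homt_B(x,y)^{(0=1)},
\]
is an equivalence. Its domain is equivalent to $\homt_B(x,y)$ and its codomain is contractible. The second statement is dual.
\end{proof}

In particular, the statement in \cite[Remark 5.11]{bardomiano} that diagrams of spaces have limits needs a restriction on the index type.

\section{The Rezk type of spaces}\label{sec:spaces}

\subsection{Spaces}

For a type $X$ and $i:\I$, let $\eta_i:X\to X^{(i=0)}$ be the constant map. Its codomain is $i$-closed because $0\neq1$. Therefore $\eta_i$ extends uniquely to
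\[
\sigma_i:(i=1)*X\to X^{(i=0)},
\]
and $\sigma_i$ is an equivalence exactly when $\eta_i$ is $i$-negligible.

\begin{definition}\label{def:space}
A type $X$ is a \textbf{space} if the proposition $\isspace(X):\equiv\prod_{i:\I}\isequiv(\sigma_i)$ holds. We define
\[
\Sp:\equiv\sum_{X:\U}\isspace(X),
\]
and we identify an element of $\Sp$ with its underlying type.
\end{definition}

\begin{lemma}\label{lem:closure}
Spaces have the following properties.
\begin{enumerate}
\item They include $\one$ and are closed under dependent sums and identity types, hence under fibers and pullbacks.
\item If $X$ is a space and $s:\I$, then $X^{(s=0)}$ is a space.
\item If $X$ is a $t$-closed space, then $\eta_t:X\to X^{(t=0)}$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\one$, the map $\eta_i$ is an equivalence. Let $A$ and all $C(a)$ be spaces. The map $\eta_i$ of their sum is the composite
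\[
\sum_{a:A}C(a)\longrightarrow\sum_{a:A}C(a)^{(i=0)}\longrightarrow\sum_{\alpha:A^{(i=0)}}\ \prod_{p:i=0}C(\alpha p).
\]
The fibers of the first map are fibers of the maps $\eta_i$ of the $C(a)$. The second is a pullback of $\eta_i:A\to A^{(i=0)}$. So both are $i$-negligible. For $x,y:A$, function extensionality identifies the map $\eta_i$ of $x=y$ with $\mathsf{ap}_{\eta_i}:(x=y)\to(\eta_ix=\eta_iy)$. Its fibers are identity types of a fiber of $\eta_i$, so Proposition~\ref{prop:modality}(3) applies.

(2) We must show that $X^{(s=0)}\to X^{(s=0)\times(i=0)}$ is $i$-negligible. This is a proposition, so we may distinguish the cases $i\leq s$ and $s\leq i$. In the first, $s=0$ implies $i=0$ and the map is an equivalence. In the second, it is the restriction $\rho:X^{(s=0)}\to X^{(i=0)}$, and $\rho\circ\eta_s=\eta_i$. The map $\eta_s$ is $s$-negligible, hence $i$-negligible because $s=1$ implies $i=1$. By two out of three, $\rho$ is $i$-negligible.

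(3) The map $\eta_t$ is the composite of the equivalences $X\to(t=1)*X$ and $\sigma_t$.
\end{proof}

\subsection{Directed univalence}

The axiom we need says that a family over $\I$ which is trivial away from the endpoint $1$ has a unique section. It is verified in Theorem~\ref{thm:semantics}.

\begin{axiom}\label{ax:density}
Let $F:\I\to\U$. If $(t=1)*F(t)$ is contractible for every $t:\I$, then $\prod_{t:\I}F(t)$ is contractible.
\end{axiom}

\begin{theorem}\label{thm:dua}
Assume Axiom~\ref{ax:density}. The projection $\Sp\to\U$ is a univalent covariant family, and $\Sp$ is a Rezk type.
\end{theorem}
\begin{proof}
We begin with covariance. For $X:\I\to\Sp$, evaluation at $0$ factors as
\[
\prod_{t:\I}X(t)\xrightarrow{\ \prod_t\eta_t\ }\prod_{t:\I}X(t)^{(t=0)}\simeq X(0).
\]
The fiber of the first map over $y$ is $\prod_t\fib_{\eta_t}(y(t))$. The factor at $t$ is $t$-negligible because $X(t)$ is a space, so the product is contractible by the axiom.

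Next, the maps $\arrtofun$ are the maps on fibers over $\Sp\times\Sp$ of
\[
\tau:(\I\to\Sp)\to\sum_{A,B:\Sp}(A\to B),\qquad\tau(X):\equiv(X(0),X(1),X_*),
\]
so we must show that $\tau$ is an equivalence. In the other direction we use the glue type of \cite{WL,GWB1},
\[
\Gl(A,B,g)(t):\equiv\sum_{b:B}\fib_g(b)^{(t=0)}.
\]
It is a space by Lemma~\ref{lem:closure}(1) and (2).

Write $G:\equiv\Gl(A,B,g)$, and for $a:A$ consider the section $s_a(t):\equiv(g(a),\lambda p.(a,\refl))$ of $G$. Since $0=0$ is contractible, $a\mapsto s_a(0)$ is an equivalence $A\simeq G(0)$. Since $1=0$ is empty, the first projection is an equivalence $G(1)\simeq B$. By Observation~\ref{obs:sections} we have $G_*s_a(0)=s_a(1)$, whose first component is $g(a)$. Univalence therefore gives $\tau(G)=(A,B,g)$.

Now let $X:\I\to\Sp$. For $t:\I$ let $r_t:X(t)\to X(1)$ be transport along the arrow $\lambda u.X(u\vee t)$. If $t=1$ this arrow is constant, so $r_t$ is an equivalence. Thus for $b:X(1)$ the space $\fib_{r_t}(b)$ is $t$-closed. Lemma~\ref{lem:closure}(3), followed by transport along $t=0$, gives
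\[
\fib_{r_t}(b)\simeq\fib_{r_t}(b)^{(t=0)}\simeq\fib_{r_0}(b)^{(t=0)}.
\]
Summing over $b$, we obtain $X(t)\simeq\Gl(X(0),X(1),r_0)(t)$ for every $t$. By univalence and function extensionality, $X=\Gl(X(0),X(1),r_0)$. So $\Gl$ has a section as well as the retraction $\tau$, and both $\Gl$ and $\tau$ are equivalences.

Finally, $\Sp\to\U$ is an embedding, so $\Sp$ is Rezk by Lemma~\ref{lem:segal}.
\end{proof}

\begin{remark}
The axiom can be moved into the definition. Let $H$ be the proposition it asserts, and put $\Sp':\equiv\sum_{X:\U}(H\times\isspace(X))$. Each assertion of Theorem~\ref{thm:dua} for $\Sp'$ quantifies over elements or arrows of $\Sp'$, which provide a proof of $H$ and hence $\Sp'\simeq\Sp$. So $\Sp'$ carries a univalent covariant family and is Rezk, with no axiom at all.

On the other hand, some axiom is needed to show that such a family has a fiber which is not a proposition. The booleans are a totally ordered set with $0\neq1$, and for this interval all hom types are contractible. Then $E(a)\to E(a)$ is contractible for every univalent covariant $E$, so $E(a)$ is a proposition.
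\end{remark}

\subsection{Pushouts of spaces}

A second axiom provides examples of spaces. It is not used in Theorem~\ref{thm:main}.

\begin{axiom}\label{ax:pushouts}
For every $i:\I$, we have $\neg(i=0)\to(i=1)$, and the operation $X\mapsto X^{(i=0)}$ preserves pushout squares.
\end{axiom}

\begin{proposition}\label{prop:pushouts}
Assume Axiom~\ref{ax:pushouts}. Spaces are closed under pushouts, and they include $\zero$, the spheres and $\N$.
\end{proposition}
\begin{proof}
For $\zero$, the map $\sigma_i$ is the implication $(i=1)\to\neg(i=0)$, which is an equivalence by the axiom. Let $W$ be the pushout of a span of spaces $A\leftarrow C\to B$, and let $Y$ be $i$-closed. The axiom and Proposition~\ref{prop:modality}(2) show that precomposition with $\eta_i$ is an equivalence
\begin{align*}
(W^{(i=0)}\to Y)&\simeq(A^{(i=0)}\to Y)\times_{(C^{(i=0)}\to Y)}(B^{(i=0)}\to Y)\\
&\simeq Y^A\times_{Y^C}Y^B\simeq Y^W.
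\end{align*}
Hence $W$ is a space. The spheres are iterated suspensions of $\zero$. Finally, $\N\simeq\mathbb{Z}\simeq\Omega S^1$ by \cite[Section 8.1]{hott}, and this is an identity type of a space.
\end{proof}

\section{Limits and colimits of spaces as dependent products}\label{sec:computation}

We can now apply Section~\ref{sec:general} to a family whose fibers are described by an explicit formula. A \textbf{discrete reflection} of a type $T$ is a map $T\to L$, with $L:\U$ discrete, such that $Y^L\to Y^T$ is an equivalence for every discrete $Y:\U$. It is unique when it exists.

\begin{theorem}\label{thm:main}
Assume Axiom~\ref{ax:density}. Let $D:\U$ be any type and $f:D\to\Sp$.
\begin{enumerate}
\item The following are equivalent, and when they hold $\prod_df(d)$ is the limit of $f$:
\begin{enumerate}
\item $f$ has a limit;
\item $\prod_df(d)$ is a space;
\item for every $i:\I$, the canonical map
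\[
(i=1)*\prod_{d:D}f(d)\longrightarrow\prod_{d:D}\big((i=1)*f(d)\big)
\]
is an equivalence.
\end{enumerate}
\item The function $f$ has a colimit if and only if
\[
\prod_{Y:\Sp}\Big(\big(\textstyle\sum_df(d)\to Y\big)\to Y\Big)
\]
is a space and is equivalent to a type in $\U$. It is then the colimit.
\item If $\sum_df(d)$ has a discrete reflection which is a space, then that reflection is the colimit of $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:dua}, the results of Section~\ref{sec:general} apply to $\Sp$. Since $\one$ is a space, Theorem~\ref{thm:limit} says that a cone $c:X\to\prod_df(d)$ is a limit exactly when $c$ is an equivalence. This proves that (a) and (b) are equivalent and identifies the limit. Compose the map in (c) with the equivalences
\[
\prod_d\big((i=1)*f(d)\big)\xrightarrow{\ \prod_d\sigma_i\ }\prod_df(d)^{(i=0)}\simeq\Big(\prod_df(d)\Big)^{(i=0)}.
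\]
The composite extends the map $\eta_i$ of the product, so it is $\sigma_i$. Hence (b) and (c) are equivalent. Part (2) is Theorem~\ref{thm:colimit}. Part (3) follows from \eqref{eq:colim}, because spaces are discrete by Observation~\ref{obs:sections}.
\end{proof}

We next give index types for which the conditions hold for every diagram.

\begin{definition}
A type $D:\U$ is \textbf{limit-admissible} if $\prod_df(d)$ is a space for every $f:D\to\Sp$. It is \textbf{colimit-admissible} if, for every such $f$, the type $\sum_df(d)$ has a discrete reflection which is a space.
\end{definition}

Both conditions are propositions. They are internal relatives of the smooth and proper maps of \cite{AW}.

\begin{proposition}\label{prop:admissible}
Assume Axioms~\ref{ax:density} and~\ref{ax:pushouts}. The limit-admissible types and the colimit-admissible types both include $\zero$ and every $\Delta^n$, and are closed under dependent sums and pushouts. Every space is colimit-admissible.
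\end{proposition}
\begin{proof}
Consider limits first. A product over $\zero$ is contractible, a product over a dependent sum is an iterated product, and a product over a pushout is a pullback of products. These cases follow from Lemma~\ref{lem:closure}(1). Let $f:\Delta^n\to\Sp$ and $\bar0:\equiv(0,\dots,0)$. For $d:\Delta^n$, the arrow $h_d(u):\equiv(d_1\wedge u,\dots,d_n\wedge u)$ goes from $\bar0$ to $d$, and $h_{\bar0}$ is constant. By Observation~\ref{obs:sections}, the map $x\mapsto\lambda d.(h_d)_*x$ is inverse to evaluation at $\bar0$. So $\prod_df(d)\simeq f(\bar0)$ is a space.

For colimits, write $T:\equiv\sum_df(d)$ and let $Y$ be discrete. If $D$ is a space, for instance $\zero$, then $T$ is a space and is its own reflection.

Let $D\equiv\Delta^n$ and $\bar1:\equiv(1,\dots,1)$. The arrow $k_d(u):\equiv(d_1\vee u,\dots,d_n\vee u)$ goes from $d$ to $\bar1$. Define $r:T\to f(\bar1)$ by $r(d,x):\equiv(k_d)_*x$, and let $\iota:f(\bar1)\to T$ be the inclusion. Then $r\circ\iota=\idx$ because $k_{\bar1}$ is constant. The section along $k_d$ which starts at $x$ is an arrow in $T$ from $(d,x)$ to $\iota r(d,x)$. Since $Y$ is discrete, every $g:T\to Y$ satisfies $g=g\circ\iota\circ r$. So $-\circ\iota$ is inverse to $-\circ r$, and $r$ is a discrete reflection.

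Let $D\equiv\sum_aC(a)$, with the base and all fibers colimit-admissible. Let $L(a):\Sp$ be the reflection of $\sum_cf(a,c)$, and let $L':\Sp$ be the reflection of $\sum_aL(a)$. Then
\[
Y^{L'}\simeq\prod_aY^{L(a)}\simeq\prod_a\prod_cY^{f(a,c)}\simeq Y^T.
\]

Finally, let $D$ be a pushout of colimit-admissible types $D_1\leftarrow D_0\to D_2$. By the flattening lemma \cite[Section 6.12]{hott}, $T$ is the pushout of the corresponding total types $T_1\leftarrow T_0\to T_2$. Their reflections form a span of spaces $L_1\leftarrow L_0\to L_2$, whose pushout $L$ is a space by Proposition~\ref{prop:pushouts}. Then $Y^L\simeq Y^{L_1}\times_{Y^{L_0}}Y^{L_2}\simeq Y^{T_1}\times_{Y^{T_0}}Y^{T_2}\simeq Y^T$.
\end{proof}

Thus $\Sp$ has limits and colimits indexed by any type built from simplices by finitely many pushouts. Since $\N$ is a space, colimit-admissible types are also closed under $\N$-indexed sums and sequential colimits. We do not derive from our axioms that $\N$ is limit-admissible, although it is so in the models below.

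\section{The simplicial semantics}\label{sec:semantics}

It remains to check that $\Sp$ is the intended object. Let $\E$ be a Grothendieck $\infty$-topos and $\sE$ the $\infty$-topos of its simplicial objects. When $\E$ is the $\infty$-topos of $\infty$-groupoids, this is the bisimplicial sets model. We use the interpretation of sHoTT in $\sE$ from \cite{RS,shulman,weinberger}, reviewed in \cite[Section 2]{CRS}. A type in context $\Gamma$ is a map $X\to\Gamma$, the type formers are the corresponding $\infty$-categorical constructions, $\I$ is $\Delta^1$, and $\U$ classifies small maps. The size bound is chosen so that smallness is levelwise and small objects are closed under countable colimits.

We regard $K\in\E$ as a constant simplicial object, so that $\Map(\Delta^n\times K,X)\simeq\Map(K,X_n)$. A map $X\to\Gamma$ is a \textbf{left fibration} if the initial vertex induces an equivalence $X_n\to X_0\times_{\Gamma_0}\Gamma_n$ for all $n$; see \cite[Section 4.1]{martini}.

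\subsection{Spaces}

A map $i:\Gamma\to\Delta^1$ decomposes $\Gamma_n$ as $\coprod_{k=-1}^n\Gamma_n^k$. Here $\Gamma_n^k$ is the preimage of the simplex $[n]\to[1]$ which sends exactly $0,\dots,k$ to $0$.

\begin{lemma}\label{lem:levels}
Let $X\to\Gamma$ be a map. Over $\Gamma_n^{-1}$, both $((i=1)*X)_n$ and $(X^{(i=0)})_n$ are terminal. Over $\Gamma_n^k$ with $k\geq0$, the map $(\sigma_i)_n$ is, naturally in $X$, the restriction to the face $\{0,\dots,k\}$,
\[
X_n\times_{\Gamma_n}\Gamma_n^k\longrightarrow X_k\times_{\Gamma_k}\Gamma_n^k.
\]
\end{lemma}
\begin{proof}
Pullbacks and pushouts are levelwise, and $(i=1)_n$ is the summand $\Gamma_n^{-1}$. This computes the join. A lift of $K\to\Gamma_n^k$ to $(X^{(i=0)})_n$ is a section of $X$ over the pullback of $\Delta^n\times K\to\Delta^1$ to the vertex $0$. That pullback is empty if $k=-1$, and is $\Delta^{\{0,\dots,k\}}\times K$ otherwise. The map $\eta_i$ restricts sections to it.
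\end{proof}

\begin{theorem}\label{thm:semantics}
A small map $X\to\Gamma$ in $\sE$ satisfies $\isspace$ if and only if it is a left fibration. Hence $\Sp$ is interpreted as the base of the universal small left fibration. Axioms~\ref{ax:density} and~\ref{ax:pushouts} hold in $\sE$.
\end{theorem}
\begin{proof}
The proposition $\isspace(X)$ holds over $\Gamma$ exactly when $\sigma_i$ is an equivalence over $\Gamma\times\Delta^1$, with $i$ the second projection. In this context each summand $(\Gamma\times\Delta^1)_n^k$ is a copy of $\Gamma_n$. By Lemma~\ref{lem:levels}, the condition is that
\[
X_n\to X_k\times_{\Gamma_k}\Gamma_n
\]
is an equivalence for all $0\leq k\leq n$. The case $k=0$ is the definition of a left fibration, and it implies the others by pasting of pullbacks. So a map $\Gamma\to\U$ factors through the subobject $\Sp$ exactly when it classifies a left fibration.

For Axiom~\ref{ax:density}, let $F\to\Gamma\times\Delta^1$ be such that $(t=1)*F$ is terminal over $\Gamma\times\Delta^1$. By Lemma~\ref{lem:levels}, $F$ has a contractible space of sections over any $\Delta^m\times K\to\Gamma\times\Delta^1$ whose initial vertex lies over $0$. The lifts of a map $K\to\Gamma_n$ to $(\prod_tF(t))_n$ are the sections of $F$ over $\Delta^n\times\Delta^1\times K$. The prism $\Delta^n\times\Delta^1$ is the iterated homotopy pushout of the simplices
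\[
(0,0)<\dots<(j,0)<(j,1)<\dots<(n,1),\qquad 0\leq j\leq n,
\]
along the common faces of consecutive ones. All these simplices and faces have initial vertex $(0,0)$. So the space of lifts is a limit of contractible spaces, and $\prod_tF(t)\to\Gamma$ is an equivalence.

For Axiom~\ref{ax:pushouts}, the lemma gives $(\zero^{(i=0)})_n=\Gamma_n^{-1}=(i=1)_n$. The functor $X\mapsto(X^{(i=0)})_n$ is constant over $\Gamma_n^{-1}$, and over each other summand it is evaluation at $[k]$ followed by a pullback. In both cases it preserves pushouts.
\end{proof}

Thus $\Sp$ is the universe constructed in \cite{CRS}. Theorems~\ref{thm:dua} and~\ref{thm:semantics} together give another proof that this universe is directed univalent, Segal and Rezk.

\begin{remark}
There is no conflict with the obstruction to internal universes of fibrations in \cite{LOPS}. That obstruction concerns a type which would classify, in every context, the families covariant in one chosen variable. A family of spaces is covariant in all variables of the context.
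\end{remark}

\subsection{Limits and colimits}

The completeness and cocompleteness of the universe are known externally \cite{lurie,MW}. We check that our criteria recover them, so that the restriction forced by Proposition~\ref{prop:nogo} only affects index types that depend on parameters.

\begin{proposition}\label{prop:closed}
Every small object $D$ of $\sE$, regarded as a closed type, is limit-admissible and colimit-admissible.
\end{proposition}
\begin{proof}
Let $\mathcal{A}$ be the class of small objects with both properties. By Proposition~\ref{prop:admissible} it contains the empty object and the simplices, and is closed under binary products and pushouts.

A small constant object $K$ is a left fibration over the point, so it is a space and is colimit-admissible. Let $F\to\Gamma\times K$ be a left fibration. Since $K$ is constant, $(\prod_KF)_n$ is the dependent product of $F_n$ along $\Gamma_n\times K\to\Gamma_n$ in $\E$. Dependent products commute with base change, so the equivalence $F_n\simeq F_0\times_{\Gamma_0}\Gamma_n$ induces the same equivalence for $\prod_KF$. Hence $K\in\mathcal{A}$.

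A sequence of objects of $\mathcal{A}$ is a family over the constant object $\N$. This family is admissible in both senses, since a proposition holds over a coproduct when it holds over each summand. Closure under dependent sums shows that $\mathcal{A}$ is closed under countable coproducts, and hence under countable colimits \cite[Section 4.4.2]{lurie}. Finally, $D$ is the coend $\int^{[n]}\Delta^n\times D_n$, a countable colimit of objects of $\mathcal{A}$.
\end{proof}

\subsection{The type of \texorpdfstring{$\infty$}{infinity}-categories}

We close by showing that the classifier of cocartesian fibrations, constructed with modalities in \cite{GWB3}, is also definable in sHoTT. Here we work in bisimplicial sets. For a type $X$, put
\[
\core(X):\equiv\sum_{x:X}\prod_{y:X}\isspace(\homt_X(x,y)),
\]
and let $\iscat(X)$ be the conjunction of three propositions:
\begin{enumerate}
\item for all $i,j:\I$, the constant map $X\to X^{(i=0)\vee(j=1)}$ is $(j\leq i)$-negligible;
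\item $X$ is a Rezk type;
\item $\core(X)$ is a space.
\end{enumerate}

\begin{theorem}\label{thm:cat}
A small map $X\to\Gamma$ satisfies $\iscat$ if and only if its pullback along every $\Delta^n\to\Gamma$ is a cocartesian fibration of complete Segal spaces. Hence $\sum_{X:\U}\iscat(X)$ is interpreted as the $\infty$-category of small $\infty$-categories.
\end{theorem}
\begin{proof}
A proposition holds over $\Gamma$ when it holds over every simplex, so assume $\Gamma=\Delta^n$. Consider an $m$-simplex of $\Gamma\times\Delta^1\times\Delta^1$ on which $i=0$ at the vertices $0,\dots,k$ and $j=1$ at the vertices $l,\dots,m$. On this simplex $j\leq i$ holds exactly when $l>k$. Computing as in Lemma~\ref{lem:levels}, condition (1) says that for $l\leq k$ the sections of $X$ over $\Delta^m$ are equivalent to its sections over $\Delta^{\{0,\dots,k\}}\cup\Delta^{\{l,\dots,m\}}$. Since $\Delta^n$ is a Segal space, this holds exactly when $X$ is one.

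Suppose that $X$ is a Segal space. If (2) holds, then the fibers over vertices are complete. Every invertible arrow of $X$ lies in such a fiber, so $X$ is complete. Conversely, if $X$ is complete, then $X\to\Delta^n$ is a map of closed Rezk types \cite[Appendix A]{RS}. Its fibers are Rezk types because these are defined by orthogonality conditions \cite{BW}.

Now let $X$ be complete. Recall that an edge $x_0\to x_1$ is \emph{locally cocartesian} if $\Map(x_1,z)\to\Map(x_0,z)$ is an equivalence for all $z$ in the fiber of $x_1$. If $x,y$ are $m$-simplices of $X$ over the same simplex of $\Delta^n$, the sections of $\homt_X(x,y)$ over $\Delta^m$ form the space of natural transformations
\[
\Nat(x,y)\simeq M_{00}\times_{M_{01}}M_{11}\times_{M_{12}}\dots\times_{M_{m-1,m}}M_{mm},\qquad M_{ab}:=\Map(x_a,y_b).
\]
By Theorem~\ref{thm:semantics}, a simplex lies in $\core(X)$ exactly when $\Nat(x,y)\to M_{00}$ is an equivalence for each of its restrictions $x$ along a simplicial operator and each such $y$. The formula shows that this holds if all its edges are locally cocartesian. Conversely, let $x$ be an edge with this property, and let $y$ be any edge $x_0\to z$ with $z$ in the fiber of $x_1$. The fiber of $\Nat(x,y)\to M_{00}$ over the identity is the fiber of $\Map(x_1,z)\to\Map(x_0,z)$ over $y$. So $x$ is locally cocartesian.

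Thus $\core(X)$ consists of the simplices all of whose edges are locally cocartesian. A locally cocartesian lift with given source is unique up to contractible choice when it exists. If $\core(X)\to\Delta^n$ is a left fibration, the condition in degree $1$ shows that such lifts exist, and the condition in degree $2$ shows that they compose. Conversely, these two properties and the Segal condition give the left fibration condition in every degree. By the dual of \cite[Proposition 2.4.2.8]{lurie}, they characterize cocartesian fibrations. The last assertion follows from straightening \cite[Section 3.2]{lurie}, which identifies the space of small cocartesian fibrations over $\Delta^n$ with $\Map([n],\mathrm{Cat}_\infty)$, naturally in $[n]$.
\end{proof}

\end{document}
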